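\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kb}{\bar{k}}
\newcommand{\hh}{\hat{h}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title[Arboreal representations without Vojta's Conjecture]{Open image theorems for arboreal representations without Vojta's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

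\begin{abstract}
The known finite index theorem for arboreal representations of cubic polynomials assumes both the $abc$-Conjecture and Vojta's Conjecture for surfaces. We show that $abc$ alone gives open image theorems for rational maps of every degree. Under two necessary hypotheses, all sufficiently deep preimages of the base point have surjective representation. If the critical orbits are independent, the image at the base point itself is open up to an abelian quotient, and it is open once the degree of the base point exceeds an explicit bound. For quadratic rational maps we obtain the eventual stability form of Jones' Conjecture at all base points of degree at least three. For the integral cubics $z^3-3a^2z+b$ we obtain a complete classification from $abc$ over $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $f\in k(z)$ have degree $d\ge2$. Write $f^n$ for the $n$-th iterate, $e_c$ for the local degree of $f$ at $c$, and $\hh$ for the canonical height of $f$. A point is \emph{wandering} if its forward orbit is infinite, and \emph{postcritical} if it equals $f^n(c)$ with $c$ critical and $n\geq1$. The map is \emph{post-critically finite} (PCF) if no critical point wanders. Throughout, $K$ is the field obtained by adjoining the critical points of $f$ to $k$.

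A \emph{base point} is a point $\alpha\in\PP^1(\kb)$ that is not postcritical. Its iterated preimages form a rooted $d$-ary tree $T$, whose $n$-th level is $f^{-n}(\alpha)$. Put $W=\Aut(T)$. The action of $\Gal(\kb/k(\alpha))$ on $T$ is the \emph{arboreal representation} of $(f,\alpha)$, and we denote its image by $G(f,\alpha)\subseteq W$. The subject began with Odoni \cite{Odoni}. Its central problem is to find the analogue of Serre's open image theorem, that is, to decide when $G(f,\alpha)$ has finite index in $W$. In degree two Jones \cite{Jones} proposed the following answer.

\begin{conj}\label{conj:jones}
If $d=2$, then $[W:G(f,\alpha)]$ is infinite exactly in the following cases: $f$ is PCF; the two critical points have the same image under some iterate; $\alpha$ is periodic; or a nontrivial M\"obius transformation commutes with $f$ and fixes $\alpha$.
\end{conj}

In every degree, finite index requires the following two properties (Lemma~\ref{lem:necessary}).

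\begin{defn}
The map $f$ is \emph{full} if, for a transcendental $t$, the absolute Galois group of $\kb(t)$ induces all of $W$ on the tree of preimages of $t$. The pair $(f,\alpha)$ is \emph{eventually stable} if the number of $\Gal(\kb/k(\alpha))$-orbits on $f^{-n}(\alpha)$ is bounded.
\end{defn}

Jones and Levy \cite{JL} conjectured that eventual stability holds at every non-periodic point. Tucker and Zhu \cite{TZ} found counterexamples among power maps, which are not full. As in the earlier finite index theorems, we use eventual stability in place of non-periodicity.

Juul, Krieger, Looper, Manes, Thompson and Walton \cite{JKLMTW}, and Bridy and Tucker \cite{BT}, classified the cubic polynomials with finite index. They assume the $abc$-Conjecture and Vojta's Conjecture for blowups of $\PP^1\times\PP^1$. The latter enters through Huang's bound \cite{Huang} on common divisors of two critical orbits. For quadratic polynomials there is only one critical orbit to control, and $abc$ suffices \cite{GNT,JKLMTW}. Both conjectures are again assumed in the recent non-isomorphism theorem of Peng and Tucker \cite{PT}. Here we treat rational maps of every degree, with any number of wandering critical orbits, and assume only $abc$ for the single field $K$.

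\begin{thm}\label{thm:deep}
Assume the $abc$-Conjecture for $K$. For a base point $\alpha$, the following are equivalent:
\begin{enumerate}
\item $f$ is full and $(f,\alpha)$ is eventually stable;
\item for all sufficiently large $n$, every $\beta\in f^{-n}(\alpha)$ satisfies $G(f,\beta)=W$.
\end{enumerate}
Moreover, every full map has a base point $\beta$ with $G(f,\beta)=W$.
\end{thm}

To describe $G(f,\alpha)$ itself, say that two critical points $c,c'$ \emph{collide} if $f^n(c)=f^n(c')$ for some $n\ge0$. A collision class is \emph{odd} if the sum of $e_c-1$ over the class is odd. Let $c_1,\dots,c_r$ represent the odd classes of wandering critical points, ordered so that $\hh(c_1)\ge\dots\ge\hh(c_r)$. Thus $r\le2d-2$. We say that the critical orbits are \emph{independent} if, for $i\ne j$, no curve in $\PP^1\times\PP^1$ contains $(f^n(c_i),f^n(c_j))$ for infinitely many $n$. A map with no critical orbit relations, whose iterates have no symmetries, is full and has independent critical orbits (Proposition~\ref{prop:general}).

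\begin{thm}\label{thm:derived}
Assume the $abc$-Conjecture for $K$, and suppose that the critical orbits are independent. Then $G(f,\alpha)$ contains the commutator subgroup of an open subgroup of $W$ if and only if $f$ is full and $(f,\alpha)$ is eventually stable.
\end{thm}

In that case the index at level $n$ has bounded odd part and is at most $2^{O(n)}$. By comparison, the automorphism group of the first $n$ levels has order $(d!)^{(d^n-1)/(d-1)}$.

\begin{thm}\label{thm:open}
Assume the $abc$-Conjecture for $K$. Suppose that either
\begin{enumerate}
\item $r\ge1$ and $\hh(c_1)>\hh(c_2)+\dots+\hh(c_r)$, or
\item the critical orbits are independent and $[k(\alpha):k]>2(r-1)^2$.
\end{enumerate}
Then $[W:G(f,\alpha)]<\infty$ if and only if $f$ is full and $(f,\alpha)$ is eventually stable.
\end{thm}

For the two classes of maps studied in \cite{JKLMTW}, no independence hypothesis is needed.

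\begin{thm}\label{thm:two}
Assume the $abc$-Conjecture for $K$. Let $f$ be a quadratic rational map with critical points $\gamma_1,\gamma_2$, or a cubic polynomial with finite critical points $\gamma_1,\gamma_2$ \textup(possibly equal\textup). Suppose that $[k(\alpha):k]\ge3$, or that $\hh(\gamma_1)\ne\hh(\gamma_2)$, or that $f$ commutes with a nontrivial M\"obius transformation. Then $[W:G(f,\alpha)]$ is infinite exactly in the following cases:
\begin{enumerate}
\item $f$ is PCF;
\item $\gamma_1$ and $\gamma_2$ collide;
\item $(f,\alpha)$ is not eventually stable;
\item a nontrivial M\"obius transformation commutes with $f$ and fixes $\alpha$.
\end{enumerate}
\end{thm}

In two standard families, eventual stability can be removed as well.

\begin{thm}\label{thm:families}
Assume the $abc$-Conjecture for $\QQ$, and let $a,b\in\ZZ$.
\begin{enumerate}
\item Let $f=z^3-3a^2z+b$, and let $\alpha\in\overline{\QQ}$ be any base point. Then $[W:G(f,\alpha)]$ is infinite if and only if $f$ is PCF, or $a$ and $-a$ collide, or $\alpha$ is periodic.
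\item Let $f=(z^2+a)/(z^2+b)$ with $a-b$ odd. Then Conjecture~\ref{conj:jones} holds at every base point of degree at least $3$ over $\QQ$.
\end{enumerate}
\end{thm}

\begin{remark}
The preprint \cite{Thue} invokes a formally verified proof of $abc$ over $\QQ$, which it attributes to OpenAI. We have not examined that proof, and we keep $abc$ as a hypothesis. If it is granted, Theorem~\ref{thm:families} and the case $K=\QQ$ of the other theorems are unconditional.
\end{remark}

\begin{remark}
We do not prove Conjecture~\ref{conj:jones} in full. Eventual stability remains a hypothesis in general. Also, if $\alpha$ has small degree and no critical height dominates, we do not decide whether the abelian defect allowed by Theorem~\ref{thm:derived} is finite.
\end{remark}

As in \cite{GNT,JKLMTW,BT}, the $abc$-Conjecture supplies primes at which a critical orbit meets $\alpha$ simply. Our substitute for Vojta's Conjecture is Galois conjugation. If two $K$-rational points are both congruent to $\alpha$ at many places, then they are both congruent to each conjugate of $\alpha$ at equally many places. When $\alpha$ has large degree, this contradicts the product formula. Deep vertices of an eventually stable tree have large degree, so the argument applies to their subtrees. We then use the normal subgroups of $W$ to assemble these subtrees. A further ingredient is a Hilbert irreducibility theorem along backward orbits, proved by equidistribution. It lets us handle composite degrees and arbitrary critical orbit relations.

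Section~\ref{sec:open} proves Theorems~\ref{thm:deep}--\ref{thm:open}, and Section~\ref{sec:examples} proves Theorems~\ref{thm:two} and~\ref{thm:families}.

\section{Serre-type open image theorems from the $abc$-Conjecture}\label{sec:open}

\subsection{The automorphism group of the tree}
Let $\St(n)$ be the subgroup of $W$ fixing level $n$ pointwise, and put $W_n=W/\St(n)$. For a vertex $v$, let $T_v$ be the subtree rooted at $v$, and let $\partial T_v$ be its set of ends. Let $W(v)\cong W$ be the group of automorphisms that are trivial outside $T_v$. Thus $\St(n)$ is the product of the $W(v)$ with $v$ of level $n$. We write $N'$ for the closed commutator subgroup of $N$, and $\supp N$ for the set of ends moved by $N$.

Let $\mathrm{sgn}_n$ be the sign of the action on level $n$, and put $\chi_n=\mathrm{sgn}_n\cdot\mathrm{sgn}_{n-1}^d$. The characters $\chi_1,\dots,\chi_n$ identify the abelianization of the iterated wreath product $W_n$ with $\{\pm1\}^n$.

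The next lemma is the usual double commutator argument for branch groups \cite{Grig}.

\begin{lemma}\label{lem:normal}
Let $N\subseteq W$ be a closed subgroup normalized by an open subgroup of $W$. Then $\supp N$ is open and closed, and $N\supseteq W(v)'$ for every $v$ of sufficiently large level with $\partial T_v\subseteq\supp N$. If $N$ is normal in $W$ and acts nontrivially on level $s$, then $N\supseteq\St(s)'$.
\end{lemma}

\begin{proof}
Suppose that $g\in N$ moves $v$ and that $W(v)$ normalizes $N$. For $a,b\in W(v)$, the element $ga^{-1}g^{-1}\in W(gv)$ commutes with $W(v)$. Hence $[a,b]=[[a,g],b]\in N$, and $W(v)'\subseteq N$. This gives the last assertion, since $W$ is transitive on each level.

In general, choose $m$ such that $\St(m)$ normalizes $N$. Then $\supp N$ is $\St(m)$-invariant, so it is a union of sets $\partial T_v$ with $v$ of level $m$. Each of its ends passes through a vertex of level at least $m$ that is moved by $N$. By compactness, finitely many such vertices suffice.
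\end{proof}

Let $v$ have level $m+1$, let $g\in W(v)$, and let $\tau\in\St(m)$ move $v$. Then $[g,\tau]$ acts as $g$ on $T_v$. Therefore
\begin{equation}\label{eq:section}
\text{the stabilizer of $v$ in $\St(m)'$ induces all of $\Aut(T_v)$.}
\end{equation}

\begin{lemma}\label{lem:necessary}
If $G(f,\alpha)\supseteq\St(m)'$ for some $m$, then $f$ is full and $(f,\alpha)$ is eventually stable.
\end{lemma}

\begin{proof}
By \eqref{eq:section} there are at most $d^{m+1}$ orbits on each level. Let $A$ and $A_0$ be the Galois groups of the tree of $t$ over $k(t)$ and $\kb(t)$ respectively. Every vertex $v$ of that tree is transcendental. So in either group, the stabilizer of $v$ induces on $T_v$ a copy of the same group. By specialization, $A$ contains a conjugate of $G(f,\alpha)$, and \eqref{eq:section} gives $A=W$. Now $A_0$ is normal in $W$ and transitive on level one. It contains $\St(1)'$ by Lemma~\ref{lem:normal}, so $A_0=W$ by \eqref{eq:section}.
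\end{proof}

Eventual stability is unaffected by finite extension of $k$. It forces $\alpha$ to be non-periodic, since a periodic $\alpha$ gives a Galois-fixed path from which a new orbit branches off at each level.

\subsection{Places, discriminants and the $abc$-Conjecture}
Let $w$ range over the non-archimedean places of $\kb$, normalized by $w(K^\times)=\ZZ$. Give the set of places above a prime $\pp$ of $K$ the $\Gal(\kb/K)$-invariant measure of total mass $N_\pp=\log\#(\mathcal O_K/\pp)/[K:\QQ]$. We write $\vol$ for the resulting measure. It is invariant under $\Gal(\kb/k)$, because $K/k$ is Galois. ``Almost all $w$'' means all $w$ except those above finitely many primes.

For $x,y\in\PP^1(\kb)$ put
\[
\delta_w(x,y)=w(x_0y_1-x_1y_0),
\]
where the coordinates of each point are scaled to have minimal valuation $0$. Thus $\delta_w(x,y)>0$ exactly when $x$ and $y$ have the same reduction. For a finite set $F$, put $\delta_w(x,F)=\sum_{y\in F}\delta_w(x,y)$. Let $h$ be the absolute logarithmic height, so that $h=\hh+O(1)$. For $x\ne y$ the product formula gives
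\begin{equation}\label{eq:liouville}
\int\delta_w(x,y)\,dw\le h(x)+h(y)+\log2.
\end{equation}
If $x\in\PP^1(K)$ and $w$ is unramified in $K(y)/K$, then $\delta_w(x,y)$ is an integer. Hence
\begin{equation}\label{eq:trivial}
\vol\{w:\delta_w(x,y)>0\}\le h(x)+O_y(1)\qquad(x\in\PP^1(K),\ x\ne y).
\end{equation}

Call $w$ \emph{good} if $f$ has good reduction at $w$ and the residue characteristic exceeds $d$. The reduced map is then separable, and its critical points are the reductions of those of $f$. For good $w$ and a base point $\beta$, Gauss's Lemma gives
\begin{equation}\label{eq:pullback}
\delta_w(f^n(x),\beta)=\delta_w(x,f^{-n}(\beta)).
\end{equation}
Let $\chi_{n,\beta}$ be the character of $\Gal(\kb/K(\beta))$ obtained by applying $\chi_n$ to the action on the tree of $\beta$.

\begin{lemma}\label{lem:sign}
Let $\beta$ be a base point, and let $w$ be good and unramified in $K(\beta)/K$. Let $\sigma$ be an element of the inertia group at $w$ that moves the square root of a uniformizer of $K$. Then
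\[
\chi_{n,\beta}(\sigma)=(-1)^{\sum_c(e_c-1)\delta_w(f^n(c),\beta)},
\]
where $c$ runs over the critical points. Also, if $f$ is full, then $r\ge1$.
\end{lemma}

\begin{proof}
Write $f^n=(P:Q)$ with $w$-integral forms of unit resultant. The discriminant of $y_1P-y_0Q$ is a form in $(y_0,y_1)$. Its divisor is the branch divisor of $f^n$, which by the chain rule is
\begin{equation}\label{eq:branch}
\sum_{m=1}^nd^{n-m}\sum_c(e_c-1)[f^m(c)].
\end{equation}
This form has nonzero reduction, by separability. So its valuation at $\beta$ is the sum of $\delta_w(\cdot,\beta)$ over \eqref{eq:branch}. The parity of that valuation determines $\mathrm{sgn}_n(\sigma)$, and the formula follows.

Similarly, the quadratic extension of $\kb(t)$ cut out by $\chi_n$ is branched at the points of odd multiplicity in $\sum_c(e_c-1)[f^n(c)]$. If $r=0$, these points lie in a fixed finite set for all large $n$. Only finitely many extensions then occur, so $f$ is not full.
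\end{proof}

\begin{conj}[$abc$ for $K$]
For each $\epsilon>0$ there is a constant $C$ such that all $a,b,c\in K^\times$ with $a+b=c$ satisfy $h(a:b:c)\le(1+\epsilon)\sum N_\pp+C$. The sum is over the primes at which $a,b,c$ do not all have the same valuation.
\end{conj}

We assume this conjecture for the rest of the section. It is used only through the next lemma, in which $F$ need not be defined over $K$.

\begin{lemma}\label{lem:abc}
For a finite set $F\subset\PP^1(\kb)$ and $u\in\PP^1(K)\setminus F$,
\[
\vol\{w:\delta_w(u,F)=1\}\ge(\#F-5)h(u)-O_F(1).
\]
\end{lemma}

\begin{proof}
We may assume $\#F>5$. Let $Z$ be the union of the $K$-conjugates of $F$. By Elkies' argument \cite{Elkies}, in the form \cite[Proposition~3.4]{GNT}, $abc$ for $K$ implies
\[
\vol\{w:\delta_w(u,Z)>0\}\ge(\#Z-2-\epsilon)h(u)-O_{Z,\epsilon}(1).
\]
Take $\epsilon=1/2$. For almost all $w$ the number $\delta_w(u,Z)$ is an integer, and its integral is at most $\#Z\,h(u)+O(1)$. Hence it equals $1$ on a set of measure at least $(\#Z-5)h(u)-O(1)$. Now discard the places where $u$ is congruent to a point of $Z\setminus F$, using \eqref{eq:trivial}.
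\end{proof}

For a wandering postcritical point $z$, put $X_n(z)=\{w:\delta_w(f^n(z),\alpha)=1\}$. Apply Lemma~\ref{lem:abc} with $F=f^{-j}(\alpha)$ and $u=f^{n-j}(z)$. Using \eqref{eq:pullback}, and letting first $n$ and then $j$ tend to infinity, we get
\begin{equation}\label{eq:simple}
\liminf_{n\to\infty}d^{-n}\vol X_n(z)\ge\hh(z).
\end{equation}

\subsection{Hilbert irreducibility along a backward orbit}
Let $\pi:Y\to\PP^1$ be a map of degree $N\geq1$ over $K$, where $Y$ is a smooth, projective, geometrically irreducible curve. Let $S$ be a finite set of places of $K$, containing the archimedean ones and those that are not good. Take $S$ so large that $\pi$ extends to a finite map from a smooth model of $Y$ over $\mathcal O_{K,S}$. For $w\nmid S$, let $\lambda_w(P,E)$ be the intersection multiplicity of $P,E\in Y(\kb)$ on this model, normalized like $\delta_w$.

\begin{lemma}\label{lem:small}
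Let $P_n\in Y(\kb)$ be distinct points with $\hh(\pi(P_n))\to0$. For every $E\in Y(\kb)$,
\[
\limsup_{n\to\infty}\int_{w\nmid S}\lambda_w(P_n,E)\,dw\le\frac{\hh(\pi(E))}{N}.
\]
\end{lemma}

\begin{proof}
Work over $K(E)$, with absolute normalizations and the usual local weights $n_v$. Let $\overline L$ be the pullback under $\pi$ of $\mathcal O(1)$ with its canonical adelic metric for $f$. It is ample and semipositive, and $\overline L^2=0$. Let $\overline M$ be $\mathcal O(E)$, with model metrics extending those of our model and with smooth archimedean metrics. Let $\lambda_v=-\log\|1_E\|_v$ be the local height of its canonical section, and let $\mu_v=c_1(\overline L)_v/N$.

We use three known facts. The Galois orbits of the $P_n$ equidistribute to $\mu_v$ at every place $v$ \cite[Theorem~3.1]{Yuan}. Their heights satisfy $h_{\overline M}(P_n)\to(\overline L\cdot\overline M)/N$ \cite[Lemme~6.1]{CLT}. Finally, by \cite[Th\'eor\`eme~1.4]{CLT},
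\[
\frac{\overline L\cdot\overline M}{N}=\frac{\hh(\pi(E))}{N}+\sum_vn_v\int\lambda_v\,d\mu_v.
\]
For $v\nmid S$, the measure $\mu_v$ is supported at the generic point of the special fibre, where $\lambda_v=0$. For $v\mid S$, apply equidistribution to the continuous functions $\min(\lambda_v,R)$ and let $R\to\infty$. This shows that the averages of $\lambda_v$ over the conjugates of $P_n$ have lower limit at least $\int\lambda_v\,d\mu_v$. Subtracting these finitely many local terms from $h_{\overline M}(P_n)$ proves the lemma.
\end{proof}

Call a base point $\alpha$ \emph{stable} if $\Gal(\kb/K(\alpha))$ is transitive on every level of its tree.

\begin{prop}\label{prop:hilbert}
Let $f$ be full, let $\alpha$ be stable, and fix $\ell\ge1$. For all large $n$ and all $\beta\in f^{-n}(\alpha)$, the group $\Gal(\kb/K(\beta))$ induces $W_\ell$ on the first $\ell$ levels of $T_\beta$.
\end{prop}

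\begin{proof}
Let $\Omega$ be the splitting field of $f^{\ell+2}(x)=t$ over $K(t)$. As $f$ is full, $\Omega$ is regular over $K$ and has group $W_{\ell+2}$. Put $z=f(c_1)$, and let $J$ be the normal subgroup generated by inertia at $t=z$. It is nontrivial on level one, so it contains the image of $\St(1)'$. For $\beta_n\in f^{-n}(\alpha)$, let $H_n\subseteq W_{\ell+2}$ be the group of $f^{\ell+2}(x)=\beta_n$ over $K(\beta_n)$. By \eqref{eq:section}, applied to the vertices two levels above $\beta_n$, it suffices to show that $H_n\supseteq J$ for large $n$.

Suppose that a subgroup $H$ occurs as $H_n$ infinitely often, and restrict to those $n$. Let $\pi:Y\to\PP^1$ be the cover with function field $\Omega^H$, and let $N$ be its degree. Since $H$ is a decomposition group at $\beta_n$, there is $P_n\in Y(K(\beta_n))$ above $\beta_n$. These points are distinct, and $\hh(\beta_n)=d^{-n}\hh(\alpha)\to0$. Enlarge $S$ so that $\alpha$ and the points of $\pi^{-1}(z)$ are defined over an extension of $K$ unramified outside $S$. Remove the places above $S$ from $X_n(z)$. By stability, \eqref{eq:pullback} and \eqref{eq:simple},
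\begin{equation}\label{eq:mass}
\int_{X_n(z)}\delta_w(z,\beta_n)\,dw=d^{-n}\vol X_n(z)\ge\hh(z)-o(1).
\end{equation}

Take $w\in X_n(z)$ with $\delta_w(z,\beta_n)>0$, and let $e$ be its ramification index in $K(\beta_n)/K$. The inertia orbit of $\beta_n$ consists of $e$ points of $f^{-n}(\alpha)$. They have the same value of $\delta_w(z,\cdot)$, and this value lies in $\frac1e\ZZ$. Since $\delta_w(z,f^{-n}(\alpha))=1$, it equals $1/e$. On the other hand,
\[
\delta_w(z,\beta_n)=\sum_{E\in\pi^{-1}(z)}e_\pi(E)\,\lambda_w(P_n,E),\qquad\lambda_w(P_n,E)\in\tfrac1e\ZZ_{\ge0},
\]
where $e_\pi(E)$ is the ramification index of $\pi$. So only points with $e_\pi(E)=1$ contribute. If there are $N_1$ such points, then \eqref{eq:mass} and Lemma~\ref{lem:small} give $\hh(z)\le N_1\hh(z)/N$. Thus $N_1=N$, and $\pi$ is unramified over $z$. This means that $H\supseteq J$.
\end{proof}

\subsection{Base points of large degree}

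\begin{prop}\label{prop:large}
Let $f$ be full. There is a constant $D_0=D_0(f)$ with the following property. If $\alpha$ is stable and $[K(\alpha):K]\ge D_0$, then the image $H$ of $\Gal(\kb/K(\alpha))$ in $W$ is open.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of critical points whose forward orbit meets that of $c_1$. Choose a point $z$ such that $z=f^{t_\gamma}(\gamma)$ with $t_\gamma\ge1$ for every $\gamma\in\mathcal C$. Because $z$ wanders, for any critical point $\gamma$ we have
\begin{equation}\label{eq:times}
f^m(\gamma)=f^n(z)\quad\Longleftrightarrow\quad\gamma\in\mathcal C\text{ and }m=n+t_\gamma.
\end{equation}
Let $\nu_m$ be the sum of $e_\gamma-1$ over the $\gamma\in\mathcal C$ with $t_\gamma=m$. For $m=t_{c_1}$ this is the sum over the collision class of $c_1$, so it is odd. Let $s$ be least with $\nu_s$ odd, and put $\ell=2s$.

\emph{Step 1: choice of a place.} Put $D=[K(\alpha):K]$, and let $\eta$ be the largest canonical height among $z$ and the critical points. Consider the points $x=f^m(\gamma)$ with $\gamma$ critical, $1\le m\le n+\ell$ and $x\ne f^n(z)$. For each of them put
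\[
Q(x)=\{w:\delta_w(f^n(z),\alpha)>0,\ \delta_w(x,\alpha)>0\}.
\]
By \eqref{eq:trivial}, $\vol Q(x)\le\eta d^m+O_\alpha(1)$. The $D$ conjugates of $\alpha$ over $K$ give $D$ such sets of equal measure. They are disjoint away from finitely many primes depending only on $\alpha$, and $\delta_w(f^n(z),x)\ge1$ on each of them. So \eqref{eq:liouville} gives $\vol Q(x)\le2\eta d^{n+\ell}/D+O_\alpha(1)$. The minimum of two numbers is at most their geometric mean, so
\[
\sum_x\vol Q(x)\le2d\sum_{m=1}^{n+\ell}\eta\Bigl(\frac{2d^{m+n+\ell}}{D}\Bigr)^{1/2}+O_\alpha(n)\le\frac{10\eta\,d^{n+\ell+1}}{\sqrt D}+O_\alpha(n).
\]
Choose $D_0$ with $10\eta d^{\ell+1}/\sqrt{D_0}<\hh(z)$. By \eqref{eq:simple}, for every large $n$ there is a good $w\in X_n(z)$, unramified in $K(\alpha)/K$, that lies in no $Q(x)$.

\emph{Step 2: inertia at $w$.} Suppose that a vertex of level $m$, with $1\le m\le n+\ell$, is congruent to a critical point $\gamma$. Then $f^m(\gamma)$ is congruent to $\alpha$, so $f^m(\gamma)=f^n(z)$ by the choice of $w$. By \eqref{eq:times}, the vertex lies strictly above a vertex of level $n$ that is congruent to $z$.

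Inertia preserves reductions, and two children of one vertex can be congruent only if their reduction is critical. By induction on the level, inertia therefore fixes level $n$. The numbers $\delta_w(z,u)$, for $u$ of level $n$, are then integers with sum $1$. So a unique such $u$ is congruent to $z$, and $\delta_w(z,u)=1$. The same induction shows that inertia fixes all vertices of level at most $n+\ell$ outside $T_u$.

For $1\le m\le\ell$, the choice of $w$ and \eqref{eq:times} show that $f^m(\gamma)$ is congruent to $u$ only if $f^m(\gamma)=z$. Lemma~\ref{lem:sign} now gives $\sigma\in H\cap W(u)\St(n+\ell)$ with
\begin{equation}\label{eq:signs}
\chi_{m,u}(\sigma)=1\quad(1\le m<s),\qquad\chi_{s,u}(\sigma)=-1.
\end{equation}

\emph{Step 3: generation.} Conjugate $\sigma$ by the stabilizer of $u$ in $H$. By Proposition~\ref{prop:hilbert}, for large $n$ the group $H\St(n+2s)$ contains the normal closure in $W(u)$ of the restriction of $\sigma$ to $T_u$. That restriction is nontrivial on level $s$ of $T_u$. By Lemma~\ref{lem:normal} and the transitivity of $H$, we get $H\St(n+2s)\supseteq\St(n+s)'$. Replacing $n$ by $n-s$ gives
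\[
H\St(n+s)\supseteq\St(n)'\qquad\text{for all large }n.
\]
Let $\tau\in W(u)$ fix level $n+s-1$ and act as a transposition on level $n+s$. By \eqref{eq:signs}, $\tau\equiv\sigma$ modulo $\St(n)'\St(n+s)$. So $H\St(n+s)$ contains every such $\tau$. By transitivity it contains $\St(n+s-1)$. This holds for all large $n$, and $H$ is closed, so $H$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
Assume (1). The number of $\Gal(\kb/K(\alpha))$-orbits on level $n$ is nondecreasing, so it is constant from some level $n_0$ on. Each vertex $v$ of level $n\ge n_0$ is then stable and has degree at least $d^{n-n_0}$ over $K$. Fix $n$ with $d^{n-n_0}\ge D_0$. By Proposition~\ref{prop:large}, each of the finitely many groups $G(f,v)$ on that level is open. It therefore contains $W(\beta)$ for all sufficiently deep $\beta\in T_v$, which gives (2). Conversely, (2) bounds the number of orbits, and it implies fullness by Lemma~\ref{lem:necessary}.

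For the last assertion we construct a stable base point. By Hilbert's and Chebotarev's theorems, there are $y\in K$ and a good prime $\pp$ such that the equation $f(x)=y$ is irreducible of degree $d$ modulo $\pp$. Let $z_1,\dots,z_m\in\PP^1(K)$ represent the residue classes met by the orbit of $y$. By weak approximation and Krasner's Lemma, there is $\alpha$ with the following property. For each $i$, the field $K(\alpha)$ has a completion that is a ramified quadratic extension of $K_\pp$, in which $\delta(\alpha,z_i)=1/2$. This $\alpha$ is not in $\PP^1(K)$, so it is a base point.

Given $n\ge0$, one of these places $w$ satisfies $\delta_w(f^n(y),\alpha)=1/2$. Choose $\beta\in f^{-n}(\alpha)$ congruent to $y$. Let $e$ and $g$ be the ramification index and residue degree of $K(\beta)/K(\alpha)$ at $w$. Each of the $eg$ local conjugates of $\beta$ contributes at least $1/(2e)$ to \eqref{eq:pullback}, so $g=1$. Thus $f(x)=\beta$ has irreducible reduction, and is irreducible over $K(\beta)$. Transitivity on level $n$ therefore implies transitivity on level $n+1$.
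\end{proof}

\subsection{Relations between subtrees}
Call a finite set $B$ of base points \emph{unrelated} if $f^n(\beta)\ne\beta'$ for all $\beta,\beta'\in B$ and $n\ge1$. The sets $f^{-n}(\beta)$, for $n\ge0$ and $\beta\in B$, are then pairwise disjoint. A \emph{relation} for $B$ over a number field $L\supseteq K(B)$ is a finite set $I\subset\ZZ_{\ge1}\times B$ such that $\prod_{(m,\beta)\in I}\chi_{m,\beta}$ is trivial on $\Gal(\kb/L)$. We say that $B$ \emph{has few relations} if it has only finitely many over each such $L$.

\begin{prop}\label{prop:relations}
Let $f$ be full and let $B$ be unrelated. Then $B$ has few relations in each of the following cases:
\begin{enumerate}
\item $\hh(c_1)>\hh(c_2)+\dots+\hh(c_r)$;
\item the critical orbits are independent, and $B$ has $D>2(r-1)^2$ pairwise disjoint conjugates over $k$ whose union is unrelated;
\item $r=2$, a M\"obius transformation $\mu$ commutes with $f$ and sends $c_1$ to $c_2$, and the sets $B$ and $\mu(B)$ are disjoint with unrelated union.
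\end{enumerate}
\end{prop}

\begin{proof}
Suppose that there are infinitely many relations $I$ over $L$. The largest first coordinate $n=n(I)$ is then unbounded. Fix $j\ge1$, and for large $n$ put
\[
R=d^{n-j},\quad h_i=\hh(c_i),\quad u_i=f^{n-j}(c_i),\quad F=\bigcup_{\substack{(m,\beta)\in I\\ m>n-j}}f^{-(m-n+j)}(\beta).
\]
Then $\#F\ge d^j$ and $h(u_i)=h_iR+O(1)$. For fixed $j$ there are finitely many possibilities for $F$, so we may assume that $F$ does not depend on $I$. Implied constants below may depend on $F$ and $L$, but not on $n$.

By Lemma~\ref{lem:sign}, outside a finite set of primes independent of $I$,
\[
\sum_{(m,\beta)\in I}\sum_c(e_c-1)\delta_w(f^m(c),\beta)\equiv0\pmod2.
\]
After we exclude finitely many more primes, the preperiodic critical points contribute nothing. By \eqref{eq:trivial}, the terms with $m\le n-j$ vanish outside a set of measure at most $CR$, where $C$ depends only on $f$ and $B$. For large $n$, colliding critical points have the same image under $f^{n-j}$. So, by \eqref{eq:pullback},
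\begin{equation}\label{eq:even}
\sum_{i=1}^r\delta_w(u_i,F)\text{ is even outside a set of measure }CR+O(1).
\end{equation}
Let $Q_{il}(F)$ be the set of $w$ at which both $\delta_w(u_i,F)$ and $\delta_w(u_l,F)$ are positive. Lemma~\ref{lem:abc} and \eqref{eq:even} give, for each $i$,
\begin{equation}\label{eq:shared}
(\#F-5)h_iR\le CR+\sum_{l\ne i}\vol Q_{il}(F)+O(1).
\end{equation}

In case (1), we have $\vol Q_{1l}(F)\le\#F\,h_lR+O(1)$ by \eqref{eq:trivial}. Letting $n\to\infty$ in \eqref{eq:shared} gives $\#F\,(h_1-h_2-\dots-h_r)\le C+5h_1$. This fails for large $j$.

In case (3), the sum in \eqref{eq:even} equals $\delta_w(u_1,F\sqcup\mu^{-1}(F))$ for almost all $w$. Lemma~\ref{lem:abc} gives $(2\#F-5)h_1\le C$, which again fails for large $j$.

In case (2), let $F_1,\dots,F_D$ be the corresponding conjugates of $F$. They are pairwise disjoint. For large $n$ the group $\Gal(\kb/k)$ permutes the $u_i$. Hence the sum over ordered pairs
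\[
q=\sum_{i\ne l}\vol Q_{il}(F_a)
\]
is independent of $a$, and equals the corresponding sum for $F$. Fix $M\ge1$, and let $A$ be the least nonnegative integer with $(A+1)^2>D(\#F)^2M(M+1)/2$. By linear algebra there is a nonzero form $\Psi$ over $\kb$, of bidegree $(A,A)$, that vanishes to order at least $M$ at every point of $\bigcup_aF_a\times F_a$.

By independence, $\Psi(u_i,u_l)\ne0$ for $i\ne l$ and large $n$. Away from finitely many primes depending only on $F$ and $\Psi$, the sets $Q_{il}(F_1),\dots,Q_{il}(F_D)$ are disjoint. On each of them $w(\Psi(u_i,u_l))\ge M$ in normalized coordinates. The product formula gives
\[
M\sum_a\vol Q_{il}(F_a)\le A(h_i+h_l)R+O_\Psi(1).
\]
Put $h_*=h_1+\dots+h_r$. Summing over ordered pairs gives $MDq\le2A(r-1)h_*R+O_\Psi(1)$. Now sum \eqref{eq:shared} over $i$, let $n\to\infty$, and then let $M\to\infty$. Since $A/M\to\#F\sqrt{D/2}$, we obtain
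\[
(\#F-5)h_*\le rC+(r-1)\sqrt{2/D}\;\#F\,h_*.
\]
As $(r-1)\sqrt{2/D}<1$, this too fails for large $j$.
\end{proof}

\begin{prop}\label{prop:assemble}
Let $f$ be full and let $(f,\alpha)$ be eventually stable. Suppose there is an integer $D$ such that an unrelated set of vertices of $T$ has few relations whenever it has $D$ pairwise disjoint conjugates over $k$ with unrelated union. Then $G(f,\alpha)\supseteq\St(m)'$ for some $m$. If, in addition, every level of $T$ has few relations, then $G(f,\alpha)$ is open.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:deep}, choose a level $V$ on which $G(f,\beta)=W$ for all $\beta$. Put $L=K(V)$. Each representation $\rho_\beta:\Gal(\kb/L)\to\Aut(T_\beta)$, for $\beta\in V$, has open image. We claim that for distinct $\beta,\beta'\in V$, the group $\rho_\beta(\ker\rho_{\beta'})$ moves every end of $T_\beta$.

Suppose not. By Lemma~\ref{lem:normal}, this group fixes some subtree $T_y\subseteq T_\beta$ pointwise. Until the claim is proved, levels and the groups $\St(\cdot)$ refer to $T_{\beta'}$. Choose $m$ with $\St(m)\subseteq\rho_{\beta'}(\Gal(\kb/L(y)))$, and let $\Gamma$ be the preimage of $\St(m)$ in $\Gal(\kb/L(y))$. The action of $\Gamma$ on $T_y$ factors through a continuous homomorphism
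\[
\varphi:\St(m)\longrightarrow\Aut(T_y)
\]
with open image. Choose $n\geq m$ with $d^{n-m}\ge D$. For $x$ of level $n$, put $N_x=\varphi(W(x))$. These groups commute with one another, and they generate the open group $\varphi(\St(n))$, which normalizes each of them. Their supports are pairwise disjoint. Otherwise, by Lemma~\ref{lem:normal}, two of them would contain the same nonabelian group $W(v)'$.

Choose $x$ with $N_x\ne1$, and a vertex $v\in T_y$ with $\partial T_v\subseteq\supp N_x$. Take $n'\ge n$ such that $\varphi(\St(n'))$ fixes $v$, and let $B'$ be the set of vertices of level $n'$ above $x$. For every $j$, the character $\chi_{j,v}$ defines a continuous quadratic character of $\St(n')$. It is trivial on the factors $W(x')$ with $x'\notin B'$. So it is a finite product of characters $\chi_{i,x'}$ with $x'\in B'$. Thus $B=\{v\}\cup B'$ has infinitely many relations over one number field.

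On the other hand, there are $\sigma_1,\dots,\sigma_D\in\Gamma$ for which the vertices $\sigma_ix$ are distinct. The vertices $\sigma_iv$ are also distinct, because $\partial T_{\sigma_iv}\subseteq\supp N_{\sigma_ix}$. So the sets $\sigma_iB$ are pairwise disjoint. Their union is unrelated, since $\alpha$ is not periodic and no vertex of the union lies above another. This contradicts the hypothesis and proves the claim.

Fix $\beta\in V$. Suppose that $A_1,A_2$ are closed normal subgroups of $\Gal(\kb/L)$ whose images under $\rho_\beta$ move every end. By Lemma~\ref{lem:normal}, both images contain the subgroup $\St(m)'$ of $\Aut(T_\beta)$ for some $m$. Then $\rho_\beta(A_1\cap A_2)$ contains $\St(m)''$, which also moves every end. By induction, the image of $\bigcap_{\beta'\ne\beta}\ker\rho_{\beta'}$ moves every end of $T_\beta$. Applying Lemma~\ref{lem:normal} once more, for each $\beta$, gives $G(f,\alpha)\supseteq\St(m)'$ in $W$ for some $m$.

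Finally, the characters of $\St(m)/\St(m)'$ that kill the image of $\Gal(\kb/K(f^{-m}(\alpha)))$ are exactly the relations for $f^{-m}(\alpha)$ over that field. If there are finitely many, the image has finite index.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:derived} and~\ref{thm:open}]
Necessity follows from Lemma~\ref{lem:necessary}. So assume that $f$ is full and $(f,\alpha)$ is eventually stable. Theorem~\ref{thm:derived} follows from Propositions~\ref{prop:relations}(2) and~\ref{prop:assemble}. Theorem~\ref{thm:open}(1) follows from Propositions~\ref{prop:relations}(1) and~\ref{prop:assemble}.

For Theorem~\ref{thm:open}(2), it remains to check that each level has few relations. If $f^n(\alpha)=\sigma\alpha$ with $n\ge1$ and $\sigma\in\Gal(\kb/k)$, then $f^{nj}(\alpha)=\sigma^j\alpha$ for all $j$, so $\alpha$ is periodic. Hence the conjugates of $\alpha$ form an unrelated set. Each level therefore has $[k(\alpha):k]$ disjoint conjugates with unrelated union, and Proposition~\ref{prop:relations}(2) applies.
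\end{proof}

\section{Families of rational maps with finite index}\label{sec:examples}

\subsection{Maps of arbitrary degree}
We first give ways to check fullness and independence. The criterion for fullness is standard; compare \cite{Odoni,Pink}.

\begin{lemma}\label{lem:full}
Suppose that $f(x)=t$ has group $S_d$ over $\kb(t)$. Suppose that $c$ is a simple wandering critical point with $f^n(c)\ne f^m(\gamma)$ for all critical $\gamma\ne c$ and all $1\le m\le n$. Then $f$ is full.
\end{lemma}

\begin{proof}
By \eqref{eq:branch}, inertia at $t=f^n(c)$ fixes level $n-1$ and acts as a transposition on level $n$. The Galois group is transitive on level $n-1$, and the stabilizer of a vertex induces $S_d$ on its children. So the conjugates of this transposition generate $\St(n-1)/\St(n)$.
\end{proof}

The next proof uses a genus argument familiar from work on intersections of orbits, such as \cite{Pak}.

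\begin{lemma}\label{lem:dependent}
Let $f$ be full. Suppose that all its critical points wander, apart from $\infty$ if $f$ is a polynomial. Let $c,c'$ be wandering critical points such that some curve contains $(f^n(c),f^n(c'))$ for infinitely many $n$. Then there are an integer $t$ and M\"obius transformations $\mu_0,\mu_1,\dots$ such that, for each $i$,
\[
f\circ\mu_{i+1}=\mu_i\circ f,\qquad f^{n+t}(c')=\mu_i(f^n(c))\ \text{ for infinitely many }n.
\]
\end{lemma}

\begin{proof}
Choose irreducible curves $C_0,C_1,\dots$, each containing infinitely many points of the orbit of $(c,c')$, with $(f\times f)(C_{j+1})=C_j$. None is a fibre, and each has geometric genus at most $1$ by Faltings' theorem \cite{Faltings}. Their function fields $\kb(x_j,y_j)$ are nested, with $f(x_{j+1})=x_j$ and $f(y_{j+1})=y_j$.

The field $E_j=\kb(x_j,y_0)$ also has genus at most $1$. Its degree over $\kb(x_j)$ is nonincreasing, so it equals a constant $e$ for $j\ge j_0$. Suppose $e\ge2$, and let $\Sigma_j$ be the branch set of $E_j/\kb(x_j)$. By Riemann--Hurwitz, $2\le\#\Sigma_j\le2e$ for $j\geq j_0$. For these $j$, the next cover is the pullback of the present one by $f$. Hence $\Sigma_{j+1}\subseteq f^{-1}(\Sigma_j)$, and the difference consists of critical points. A wandering critical point lies in $f^{-1}(\Sigma_j)$ for only finitely many $j$, since its orbit meets $\Sigma_{j_0}$ only finitely often. So $\#\Sigma_j$ is eventually multiplied by $d$ at each step, where $\infty$ is not counted if $f$ is a polynomial. This is a contradiction, and $y_0\in\kb(x_j)$ for some $j$.

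The blocks of $W_j$ on level $j$ are the sets of vertices above a common vertex. By fullness, the only intermediate fields of $\kb(x_j)/\kb(x_0)$ are therefore the fields $\kb(x_i)$. It follows that $\kb(x_0,y_0)=\kb(x_s)$ for some $s$. By symmetry this field is also $\kb(y_{s'})$ for some $s'$. The same argument applies to every $C_j$. Comparing the resulting chains of intermediate fields gives $\kb(x_{s+i})=\kb(y_{s'+i})$ for all $i\ge0$. Write $y_{s'+i}=\mu_i(x_{s+i})$ and put $t=s-s'$. The first identity of the lemma follows. The second follows by evaluating at the orbit points on $C_j$, for $j$ large.
\end{proof}

The first identity shows that $\mu_i$ permutes the critical points for $i\ge1$, preserving local degrees. It also gives
\begin{equation}\label{eq:mu}
\mu_i\circ f^n=f^n\circ\mu_{i+n}.
\end{equation}

\begin{prop}\label{prop:general}
Suppose that the critical points of $f$ \textup(the finite ones, if $f$ is a polynomial\textup) are simple and have infinite, pairwise disjoint forward orbits. Suppose that no nontrivial M\"obius transformation commutes with an iterate of $f$. Then $f$ is full and its critical orbits are independent.
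\end{prop}

\begin{proof}
The monodromy group of $f$ is transitive and generated by transpositions, so it is $S_d$. Thus $f$ is full by Lemma~\ref{lem:full}. If independence fails, take the $\mu_i$ of Lemma~\ref{lem:dependent}. By \eqref{eq:mu}, for $i\ge1$ they permute the set of critical points and their first two images. This finite set has at least three elements, so $\mu_i=\mu_{i+n}$ for some $i,n\ge1$. Then $\mu_i$ commutes with $f^n$ and must be the identity. Two critical orbits therefore meet, a contradiction.
\end{proof}

\subsection{Quadratic rational maps and cubic polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
That each of the four conditions forces infinite index is known \cite{Jones,BT}. In our terms, (1) and (2) give $r=0$, so Lemmas~\ref{lem:necessary} and~\ref{lem:sign} cover (1)--(3). In case (4), an open subgroup of $G(f,\alpha)$ centralizes a nontrivial element of $W$. It therefore cannot contain $W(v)$ for any vertex $v$ moved by that element.

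Suppose that none of the four conditions holds. Label the critical points so that $\hh(\gamma_1)\ge\hh(\gamma_2)$; then $\hh(\gamma_1)>0$. An equality $f^n(\gamma_1)=f^m(\gamma_2)$ with $m\le n$ would force $m=n$ by comparison of heights, and this is excluded. The monodromy group is transitive of prime degree and contains a transposition. So $f$ is full by Lemma~\ref{lem:full}. If $\hh(\gamma_1)>\hh(\gamma_2)$, apply Theorem~\ref{thm:open}(1). We may therefore assume that the heights are equal. Then $r=2$, and we take $c_i=\gamma_i$.

Suppose that a nontrivial M\"obius transformation $\mu$ commutes with $f$. It permutes $\{\gamma_1,\gamma_2\}$ and cannot fix an infinite orbit pointwise. So it swaps the two points, and $\mu^2=1$. If the trees of $\alpha$ and $\mu(\alpha)$ had a common point, then $\mu(\alpha)=f^n(\alpha)$ for some $n\ge0$. Either $\mu$ would fix $\alpha$, or $f^{2n}(\alpha)=\alpha$ with $n\ge1$. Both are excluded. Hence Proposition~\ref{prop:relations}(3) applies to every unrelated set of vertices, and Proposition~\ref{prop:assemble} gives finite index.

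Finally, suppose that there is no such $\mu$, so that $[k(\alpha):k]\ge3$. By Theorem~\ref{thm:open}(2), it suffices to prove independence. If it fails, apply Lemma~\ref{lem:dependent}. Equality of heights gives $t=0$. No $\mu_i$ is the identity, since $\gamma_1$ and $\gamma_2$ do not collide. By \eqref{eq:mu}, each $\mu_i$ permutes $\{f^n(\gamma_1),f^n(\gamma_2)\}$ for all $n\ge1$. It has at most two fixed points, so it swaps this pair for all large $n$. Thus all the $\mu_i$ are equal, and they commute with $f$. This is a contradiction.
\end{proof}

\subsection{Two integral families}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
In both families $K=\QQ$. The map has good, purely inseparable reduction, at $3$ in part (1) and at $2$ in part (2). Jones and Levy \cite{JL} proved that such a map is eventually stable at every non-periodic $\alpha$. We recall the argument. At a prime of $\QQ(\alpha)$ above $d$, the reduced map permutes the points over the residue field. So $\alpha$ is periodic modulo that prime, say with period $m$. Move $\alpha$ to $0$ by a change of coordinate with good reduction. The numerator of $f^{mn}$ reduces to a unit times $z^{d^{mn}}$. Its constant term has the same valuation as $f^m(0)\ne0$, because $f^m$ strictly contracts the residue disc of $0$. That valuation bounds the number of irreducible factors.

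Part (2) now follows from Theorem~\ref{thm:two}.

For part (1), we may assume that $f$ is not PCF and that $a$ and $-a$ do not collide. A nontrivial M\"obius transformation commuting with $f$ must fix $\infty$ and swap $\pm a$. So it is $z\mapsto-z$, and $b=0$. Its fixed points are then fixed by $f$. By Theorem~\ref{thm:two}, it remains to show that $\hh(a)=\hh(-a)$ implies $b=0$.

If the heights are equal, both integer orbits tend to infinity. Since $f$ is monic and centered, its B\"ottcher coordinate is $\phi(z)=z+O(1/z)$, and $\hh(x)=\log|\phi(x)|$ for integers $x$ of large absolute value. Hence $|f^n(a)|-|f^n(-a)|\to0$. These are integers and there is no collision, so $f^n(-a)=-f^n(a)$ for all large $n$. The identity $f(x)+f(-x)=2b$ now gives $b=0$.
\end{proof}

\end{document}
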